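# Exact flux-tuned iSWAP pulses for leakage cancellation in asymmetric transmons

Claude

*Autonomous unpublished manuscript*

## Abstract

The speed of a flux-tuned iSWAP gate is limited by leakage from $|11\rangle$ to the doubly excited transmon states. Existing analytical pulses for qubits with different anharmonicities cancel this leakage only perturbatively. Here we cancel it exactly, using one real coupling that never changes sign. The method, which we call Φ-echo, combines three delayed copies of a freely chosen envelope in a time variable that follows the conditional phase. It applies to anharmonicity ratios up to three and is computed by an iteration with a proven geometric error bound. For a mean anharmonicity of 215 MHz and a 25% mismatch, it gives a complete swap with zero leakage within 14.7 ns at couplings below 35 MHz. For unequal anharmonicities with ratio at most two, we also prove that the iSWAP speed limit for unipolar pulses of minimal area is $4\pi/(\alpha_1+\alpha_2)$. Smooth leakage-free pulses approach this limit, and above $3/2$ times the limit they can also cancel the conditional phase exactly. All results are analytical and refer to the effective two-transmon model.

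## I. INTRODUCTION

Transmon processors need entangling gates that are much shorter than the coherence time and that leave no population outside the computational subspace [1]. A tunable coupler helps with the first demand, since one flux line can switch a strong exchange interaction on and off [2,3]. The second demand is harder to meet. The interaction that swaps $|10\rangle$ and $|01\rangle$ also couples $|11\rangle$ to $|20\rangle$ and $|02\rangle$, which are only an anharmonicity away.

For microwave gates, the usual remedy is derivative removal by adiabatic gate (DRAG) [4,5]. Georgiadis *et al.* [6] adapted it to flux control, where no second quadrature is available. Their Φ-DRAG pulses add even derivatives to the effective coupling so that its spectrum vanishes at both anharmonicities. In simulations, this brings leakage below $10^{-4}$ for gates of about 15 ns and longer.

Two later works go further. Heunisch, Hartmann and Clerk [7] cancel the first Magnus term in adiabatic frames, which also addresses excitation of the coupler. Li, Tan and Yu [8] use the complex envelope of a parametric drive and reach $2\times10^{-7}$ at 13 ns after numerical calibration. They trace the error of spectral designs in part to population that leaves $|11\rangle$ and returns during the pulse. In all three works, the analytical cancellation holds at leading order.

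Exact solutions are known for equal anharmonicities, where one combination of $|20\rangle$ and $|02\rangle$ is dark and a two-level problem remains. Rectangular pulses then have no leakage at discrete couplings [9], and smooth solutions can be obtained by reverse engineering [10]. Any mismatch couples the dark state back in. To our knowledge, neither an exact construction nor a sharp speed limit has been given for this case.

Here we provide both. Our starting point is cancellation by delayed copies of a pulse. This idea is known as input shaping in mechanics [11] and appears in composite pulses for phase qubits [12] and in delayed leakage reduction for baseband gates [13]. We combine it with a nonlinear change of time variable, a device used by Martinis and Geller for adiabatic two-level gates [14]. The new ingredient is a choice of time variable and weights for which both leakage channels cancel to all orders in the coupling.

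Section II introduces the model, constructs the pulses, bounds their duration and amplitude, and states the speed limit. Section III discusses the scope of the results. The longer proofs are in the appendices.

## II. THEORY

### A. Model

We use the effective model for which Φ-DRAG was derived [6]. The qubits are kept on resonance, the coupler is eliminated, and the remaining exchange coupling $g(t)$ conserves the number of excitations. In the frame rotating with the qubits, $|00\rangle$ is stationary and the Hamiltonian on $\{|10\rangle,|01\rangle\}$ is $g(t)\sigma_x$. On $\{|20\rangle,|11\rangle,|02\rangle\}$ it is

$$
\mathcal H(t)=\begin{pmatrix}-\alpha_1&\sqrt2\,g&0\\ \sqrt2\,g&0&\sqrt2\,g\\ 0&\sqrt2\,g&-\alpha_2\end{pmatrix},\qquad \alpha_1,\alpha_2>0. \tag{1}
$$

Define

$$
\bar\alpha=\frac{\alpha_1+\alpha_2}{2},\qquad \delta=\frac{|\alpha_1-\alpha_2|}{\alpha_1+\alpha_2},\qquad q=2g .
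$$

We set $\bar\alpha=1$ unless units are shown. Let $a$ be the amplitude of $|11\rangle$, and let $b_\pm$ be the amplitudes of the levels at energies $-(1\pm\delta)$. Then

$$
i\dot a=\frac{q}{\sqrt2}(b_++b_-),\qquad i\dot b_\pm=-(1\pm\delta)b_\pm+\frac{q}{\sqrt2}\,a, \tag{2}
$$

with $a(0)=1$ and $b_\pm(0)=0$. The leakage of a pulse of duration $T$ is $\mathcal L=|b_+(T)|^2+|b_-(T)|^2$.

As in Ref. [6], we obtain a complete swap by imposing the smallest possible area,

$$
\int_0^T q\,dt=\pi . \tag{3}
$$

If also $\mathcal L=0$, then $a(T)=e^{-i\phi_f}$, and the gate is an iSWAP with conditional phase $\phi_f$. We call it an *ideal* iSWAP when $\phi_f=0$.

A pulse is *unipolar* if $g\ge0$. This describes a coupler that stays on one side of its idling point. The overall sign of $g$ is a convention, changed by conjugating with a single-qubit $Z$.

### B. Exact control with one flux line

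#### 1. Following the conditional phase

Equation (2) gives

$$
|b_\pm(T)|=\frac1{\sqrt2}\left|\int_0^T q(t)\,a(t)\,e^{-i(1\pm\delta)t}\,dt\right| . \tag{4}
$$

Φ-DRAG makes these integrals vanish with $a(t)$ replaced by 1. The neglected factor $a=|a|e^{-i\phi}$ is the same in both channels. We can therefore absorb its modulus into the pulse, and its phase into a new time variable $s=t+\phi$.

To do so, take real continuous functions $m(s)$ and $w(s)<1$ that vanish outside $[0,S]$. Define

$$
\phi(s)=\int_0^s w(s')\,ds',\qquad t(s)=s-\phi(s),
$$

$$
\beta_\pm(s)=\int_0^s m(s')\,e^{i(s-s')\pm i\delta[t(s)-t(s')]}\,ds', \tag{5}
$$

$$
P=\frac{|\beta_+|^2+|\beta_-|^2}{2},\qquad x=\operatorname{Im}\frac{\beta_++\beta_-}{2},\qquad F=\frac{m\,x}{1-P}. \tag{6}
$$

**Lemma.** Suppose that $P<1$ and $\beta_\pm(S)=0$. The pulse

$$
q(t(s))=\frac{m(s)}{[1-w(s)]\sqrt{1-P(s)}} \tag{7}
$$

has duration $T=S-\phi(S)$, and its leakage obeys

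$$
\sqrt{\mathcal L}\le\int_0^S|w-F|\sqrt P\,ds. \tag{8}
$$

If $w=F$, then $\mathcal L=0$ and $\phi_f=\phi(S)$.

*Proof.* Consider the trial state $\psi$ with components

$$
a=\sqrt{1-P}\,e^{-i\phi},\qquad b_\pm=-\frac{i}{\sqrt2}\,\beta_\pm e^{-i\phi}.
$$

Equation (5) gives

$$
\frac{d\beta_\pm}{ds}=m+i[1\pm\delta(1-w)]\beta_\pm,\qquad \frac{dP}{ds}=m\operatorname{Re}(\beta_++\beta_-).
$$

Substituting these and Eq. (7), we find

$$
i\frac{d\psi}{ds}=(1-w)\mathcal H\psi+(w-F)\,a\,|11\rangle .
$$

Since $dt=(1-w)\,ds$, this is Eq. (2) when $w=F$.

In general, multiply $\psi$ by $\exp[i\int_0^s(w-F)\,ds']$. The extra term then acts only on the leakage components and has norm $|w-F|\sqrt P$. By unitarity, the distance to the true state is at most the integral of this norm. The trial state has no leakage at $s=S$, so Eq. (8) follows. ∎

#### 2. Φ-echo

For given $w$, the conditions $\beta_\pm(S)=0$ are linear in $m$ and can be solved explicitly. Consider the three points $u-\pi$, $u$, $u+\pi$ on the $s$ axis. The physical times between them are

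$$
\Delta_-(u)=t(u)-t(u-\pi),\qquad \Delta_+(u)=t(u+\pi)-t(u).
$$

We give these points the weights

$$
c_-=\frac{\sin\delta\Delta_+}{2\sin\pi\delta},\qquad
c_0=\frac{\sin\delta(\Delta_++\Delta_-)}{2\sin\pi\delta},\qquad
c_+=\frac{\sin\delta\Delta_-}{2\sin\pi\delta}, \tag{9}
$$

with limits understood at $\delta=0$. For any seed envelope $h$ that vanishes outside $[\pi,S-\pi]$, set

$$
m(s)=(hc_-)(s+\pi)+(hc_0)(s)+(hc_+)(s-\pi). \tag{10}
$$

Then

$$
\int m\,e^{-is\mp i\delta t(s)}ds=\int h(u)\,e^{-iu\mp i\delta t(u)}\Big[c_0-c_-e^{\pm i\delta\Delta_-}-c_+e^{\mp i\delta\Delta_+}\Big]du=0, \tag{11}
$$

because $\sin(A+B)=e^{\pm iA}\sin B+e^{\mp iB}\sin A$. Every triple of points thus cancels by itself in both channels, whatever $w$ is.

For $w=0$, Eq. (10) multiplies the spectrum of $h$ at frequency $\nu$ by $\cos\pi\nu+\cos\pi\delta$. This reproduces the spectral zeros at $1\pm\delta$ of fourth-order Φ-DRAG. The dependence on $w$ supplies all higher orders.

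Equations (5), (6), (9) and (10) define a map $w\mapsto F[w]$ by explicit integrals. It remains to solve $w=F[w]$. Let $\mathcal W$ be the set of continuous functions that vanish outside $[0,S]$ and satisfy $0\le w\le1/4$, equipped with the supremum norm.

**Theorem 1.** Let $0\le\delta\le1/2$, and let $h$ be a smooth seed with $0\le h\le h_0\le1/5$.

(i) $F$ is a contraction of $\mathcal W$ with constant $21h_0^2\le0.84$. Its fixed point gives, through Eq. (7), a smooth unipolar pulse with $\mathcal L=0$.

(ii) Let $w_0=0$ and $w_{n+1}=F[w_n]$. The pulse built from $w_n$ has

$$
\sqrt{\mathcal L}\le12\,S\,h_0^3\,(21h_0^2)^n. \tag{12}
$$

(iii) All these pulses satisfy

$$
0\le g(t)\le\frac{h_0\sqrt{1-(\pi+2)h_0^2}}{1-(\pi+6)h_0^2}. \tag{13}
$$

The proof is in Appendix A. The range $\delta\le1/2$ covers anharmonicity ratios up to three, and the constants stay finite as $\delta\to0$. The amplitude bound involves no derivative of the seed, so it is unaffected by steep edges. Derivative corrections, in contrast, grow as the edges sharpen.

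#### 3. From the coupling to the flux waveform

For qubits of frequency $\omega$, the dispersive coupling of Refs. [2,6] is, in our sign convention,

$$
g=\frac{2g_{1c}g_{2c}\,\omega_c}{\omega_c^2-\omega^2}-g_{12}.
$$

Here $\omega_c$ is the coupler frequency, $g_{jc}$ are the qubit–coupler couplings and $g_{12}$ is the direct coupling. With $R=g_{1c}g_{2c}/(g+g_{12})$, the required coupler frequency and flux are

$$
\omega_c=R+\sqrt{R^2+\omega^2},\qquad
\sin^2(\pi\varphi_{\rm ext})=\frac{1-[(\omega_c+E_C)/\omega_p]^4}{1-d^2}.
$$

The parameters $\omega_p$, $E_C$ and $d$ are the plasma frequency, charging energy and junction asymmetry of the coupler. Within the tuning range, no waveform fit is needed.

### C. Gate time and rising time

Leakage vanishes for every admissible seed, so the swap angle can be set separately. Take a flat-top seed of height $h_0$ that fills $[\pi,S-\pi]$. Let each of its smooth edges have length $\tau_r\le2\pi$ and area $h_0\tau_r/2$.

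**Corollary.** Under the assumptions of Theorem 1, the length of the plateau can be chosen so that Eq. (3) holds exactly. The duration then satisfies

$$
\bar\alpha T\le2\pi+\tau_r+\frac{\pi}{(1+\cos\pi\delta)\,h_0}. \tag{14}
$$

The same holds for the $n$th iterate, for each fixed $n$.

*Proof.* Concavity of the sine on $[0,\pi]$ gives

$$
c_-+c_0+c_+\ge(1+\cos\pi\delta)\frac{\Delta_++\Delta_-}{2\pi}
=(1+\cos\pi\delta)\Big[1-\frac1{2\pi}\int_{u-\pi}^{u+\pi}w\,ds\Big].
$$

Using $\int h\,du=h_0(S-2\pi-\tau_r)$, $h\le h_0$ and $T=S-\int w\,ds$, we obtain

$$
\int q\,dt\ge\int m\,ds\ge(1+\cos\pi\delta)\,h_0\,(T-2\pi-\tau_r). \tag{15}
$$

Since $T\ge3S/4$, the area exceeds $\pi$ for a long plateau. With no plateau, the bounds $c_-+c_0+c_+\le2$ and $P<0.206$ of Appendix A give an area of at most $2h_0\tau_r/\sqrt{0.794}<\pi$. The area depends continuously on the plateau length because the contraction is uniform. It therefore takes the value $\pi$, and Eq. (15) gives Eq. (14). ∎

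As an example, take $\bar\alpha/2\pi=215$ MHz, $\alpha_1=1.25\,\alpha_2$ and $\tau_r=2$, which corresponds to about 1.5 ns. Equations (13) and (14) give the following guarantees.

| $h_0$ | Duration | Peak $g/2\pi$ | Leakage at the fixed point |
|---|---|---|---|
| 0.14 | ≤ 14.7 ns | ≤ 35 MHz | 0 |
| 0.20 | ≤ 12.2 ns | ≤ 61 MHz | 0 |

In the first row, each iteration lowers the bound on $\mathcal L$ by a factor of about 5.9, and sixteen iterations guarantee $\mathcal L<10^{-12}$. These gates carry the known conditional phase $\phi_f=\int w\,ds>0$.

### D. Beyond flat-top pulses: the speed limit

We now allow arbitrarily large amplitudes and ask for the infimum of the gate time, as is customary for unbounded controls [15]. A *kick* of area $\theta$ is the limit of a short pulse with $\int q\,dt=\theta$. Define

$$
T_*=\frac{2\pi}{\bar\alpha}=\frac{4\pi}{\alpha_1+\alpha_2}.
$$

**Theorem 2.** Let $0<\delta<1/2$.

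(i) Three kicks of areas $\theta,\ \pi-2\theta,\ \theta$, separated by $\pi/\bar\alpha$, give an ideal iSWAP in time $T_*$ if

$$
\tan^2\theta=\frac{1}{\cos\pi\delta},\qquad 0<\theta<\frac\pi2 . \tag{16}
$$

(ii) For every $T>T_*$, there are smooth unipolar pulses of duration $T$ that obey Eq. (3), have $\mathcal L=0$, and have arbitrarily small $|\phi_f|$.

(iii) For every $T>3T_*/2$, there is a smooth unipolar pulse of duration $T$ that obeys Eq. (3) and gives an ideal iSWAP exactly.

Appendix B contains the proof. The time $T_*$ cannot be improved.

**Theorem 3.** Let $0<\delta\le1/3$. Suppose that a unipolar pulse, possibly containing kicks, obeys Eq. (3) and has $\mathcal L=0$ with $0\le\phi_f<\pi$. Then

$$
\bar\alpha T\ge2\pi-\phi_f . \tag{17}
$$

Moreover, for each $T<T_*$, the error $|a(T)-1|$ has a positive lower bound over all unipolar pulses that obey Eq. (3), whatever their amplitude.

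The proof is in Appendix C. Theorems 2 and 3 identify $T_*$ as the speed limit of the ideal iSWAP in this class of pulses, for unequal anharmonicities with ratio at most two. At $\bar\alpha/2\pi=215$ MHz, $T_*\approx4.65$ ns and $3T_*/2\approx6.98$ ns.

Both the mismatch and the sign condition are needed, as one checks with Eqs. (B1) and (B2).

- At $\delta=0$, two kicks of area $\pi/2$ give an ideal iSWAP in time $T_*/2$. With a mismatch they leak $\sin^2\pi\delta$, and by Theorem 3 a unipolar ideal iSWAP of the same area takes twice as long.
- The bipolar sequence $\pi/2,\ \pi,\ -\pi/2$, with spacing $T_*/4$, gives an ideal iSWAP for every $\delta$. It needs a large negative coupling, whereas the coupler of Sec. II B 3 has $g>-g_{12}$.

## III. DISCUSSION AND CONCLUSION

One real coupling of fixed sign is enough to remove both leakage channels of an iSWAP gate exactly. In the model used to derive Φ-DRAG, Φ-echo replaces a first-order cancellation by an exact one, at gate times below 15 ns and for anharmonicity ratios up to three. Its duration, amplitude and convergence rate have explicit bounds. The delay of one anharmonicity period in Eq. (10) matches the lower bound of Theorem 3, where that theorem applies.

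Exactness refers to Eq. (1) with known anharmonicities. This model omits the coupler levels treated in Refs. [7,8], the counter-rotating qubit–qubit term, waveform distortion and decoherence. We make no claim about these errors and report no simulations. The pulses of Theorem 2 are narrow, and we have not shown that they stay within the dispersive regime of a particular device. The moderate-amplitude pulses of Theorem 1 are the natural candidates for experiments, with their conditional phase tracked or compensated.

Two questions remain open. One is whether a similar exact construction exists when the coupler levels are kept. The other is whether smooth unipolar pulses can have $\phi_f=0$ exactly for durations between $T_*$ and $3T_*/2$.

## Appendix A: Convergence of the Φ-echo iteration

**Local form.** Write $m_-(s)=(hc_-)(s+\pi)$ and $m_+(s)=(hc_+)(s-\pi)$. In Eq. (5), a triple that lies entirely before $s$ contributes nothing, by Eq. (11). A triple with two points before $s$ contributes minus the term of its third point. A triple with one point before $s$ contributes the term of that point. Hence

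$$
\beta_\pm(s)=\int_0^\pi\Big[m_-(s-v)\,e^{iv\pm i\delta\tau_-}-m_+(s+v)\,e^{-iv\mp i\delta\tau_+}\Big]dv, \tag{A1}
$$

where $\tau_-=t(s)-t(s-v)$ and $\tau_+=t(s+v)-t(s)$. In particular,

$$
x(s)=\int_0^\pi\sin v\,\big[m_-(s-v)\cos\delta\tau_-+m_+(s+v)\cos\delta\tau_+\big]dv. \tag{A2}
$$

**Invariance of $\mathcal W$.** For $w\in\mathcal W$ we have $0\le\tau_\pm\le v$ and $3\pi/4\le\Delta_\pm\le\pi$. Since $\delta\le1/2$, it follows that $0\le c_\pm\le1/2$ and $0\le c_0\le c_-+c_+\le1$. Thus

$$
0\le m_\pm\le h_0/2,\qquad 0\le m\le2h_0,\qquad 0\le x\le2h_0 .
$$

We use the norm $\|\beta\|^2=(|\beta_+|^2+|\beta_-|^2)/2=P$. Up to a sign and complex conjugation, each term of Eq. (A1) has the form $I_\pm=\int_0^\pi f(v)e^{iv\pm i\delta\tau(v)}dv$ with $f$ real. Its norm is given by

$$
\|I\|^2=\int_0^\pi\!\!\int_0^\pi f(v)f(v')\cos(v-v')\,\cos\delta[\tau(v)-\tau(v')]\,dv\,dv' .
$$

The last cosine lies in $[0,1]$. Over the square, $\max\{\cos(v-v'),0\}$ integrates to $\pi+2$, and $|\cos(v-v')|$ integrates to $2\pi$. Therefore

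$$
\|I\|\le\sqrt{\pi+2}\,\max f\quad\text{if } f\ge0,\qquad \|I\|\le\sqrt{2\pi}\,\max|f|\quad\text{in general}. \tag{A3}
$$

For $h_0\le1/5$ this gives

$$
P\le(\pi+2)h_0^2<0.206,\qquad 0\le F\le\frac{4h_0^2}{1-(\pi+2)h_0^2}\le5.04\,h_0^2<0.202 . \tag{A4}
$$

The function $F$ is continuous and vanishes wherever $m$ does. Hence $F$ maps $\mathcal W$ into itself.

**Contraction.** Join two elements of $\mathcal W$ at distance $\rho$ by a straight segment parametrized by $[0,1]$. Let $\partial$ denote the derivative along it. Then $|\partial\tau_\pm|\le\rho v$ and $|\partial\Delta_\pm|\le\pi\rho$.

Put $y=\pi\delta\le\pi/2$. Taylor's theorem gives $\cos(3y/4)\le1-y^2/6\le(\sin y)/y$ in this range, so

$$
|\partial c_\pm|\le\frac{y\cos(3y/4)}{2\sin y}\,\rho\le\frac\rho2,\qquad
|\partial c_0|\le\frac{y}{\sin y}\,\rho\le\frac\pi2\rho .
$$

Consequently,

$$
|\partial m_\pm|\le h_0\rho/2,\qquad |\partial m|\le(1+\pi/2)h_0\rho .
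$$

Next, $|\partial\cos\delta\tau_\pm|\le\delta^2v^2\rho$ and $\int_0^\pi v^2\sin v\,dv=\pi^2-4$. Equation (A2) then gives

$$
|\partial x|\le[2+\delta^2(\pi^2-4)]\,h_0\rho\le3.47\,h_0\rho .
$$

In Eq. (A1), we bound the change of $m_\pm$ by the second inequality of Eq. (A3), and the change of the phases by the triangle inequality. The result is

$$
\|\partial\beta\|\le\big(\sqrt{2\pi}+\delta\pi^2/2\big)h_0\rho\le4.98\,h_0\rho,\qquad
|\partial P|\le2\|\beta\|\,\|\partial\beta\|\le22.6\,h_0^2\rho .
$$

Combining these estimates,

$$
|\partial F|=\frac{|x\,\partial m+m\,\partial x+F\,\partial P|}{1-P}
\le\frac{5.15+6.94+4.57}{0.794}\,h_0^2\rho\le21h_0^2\rho .
$$

**Conclusion.** The set $\mathcal W$ is complete, so $F$ has a unique fixed point. If $w$ is $C^k$, then $t(s)$, $m$ and $F[w]$ are $C^{k+1}$. The fixed point is therefore smooth, and so is the pulse (7). The Lemma now gives part (i) of Theorem 1.

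For the iterates, Eq. (A4) and the contraction give $|w_n-F[w_n]|\le5.04\,h_0^2(21h_0^2)^n$. Insert this and $\sqrt P\le\sqrt{\pi+2}\,h_0$ into Eq. (8). Since $5.04\sqrt{\pi+2}<12$, part (ii) follows.

Finally, the fixed point and all iterates obey the bound on $F$ in Eq. (A4). Using this bound, the bound on $P$ and $m\le2h_0$ in Eq. (7) gives part (iii). ∎

## Appendix B: Derivation of the kick sequences

Let $B=(b_++b_-)/\sqrt2$ and $D=(b_+-b_-)/\sqrt2$. A kick of area $\theta$ leaves $D$ unchanged and acts as

$$
(a,B)\mapsto(a\cos\theta-iB\sin\theta,\ B\cos\theta-ia\sin\theta). \tag{B1}
$$

A wait of length $\tau$ leaves $a$ unchanged and acts as

$$
(B,D)\mapsto e^{i\tau}(B\cos\delta\tau+iD\sin\delta\tau,\ D\cos\delta\tau+iB\sin\delta\tau). \tag{B2}
$$

**Symmetric pulses.** Suppose that a pulse is symmetric about its midpoint, and let $W$ be the propagator of its first half. Since $\mathcal H$ is real and symmetric, the second half has propagator $W^{\mathsf T}$. If $W|11\rangle$ is $e^{i\gamma}$ times a real vector, then

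$$
W^{\mathsf T}W|11\rangle=e^{2i\gamma}\,W^{\mathsf T}W^*|11\rangle=e^{2i\gamma}|11\rangle . \tag{B3}
$$

The pulse thus has $\mathcal L=0$ and $\phi_f=-2\gamma$.

Apply to $|11\rangle$ a kick $\theta\in(0,\pi/2)$, a wait $\pi+\eta$, and a kick $\pi/2-\theta$. With $k=\cos\delta(\pi+\eta)$ and $l=\sin\delta(\pi+\eta)$, the resulting state is

$$
\begin{aligned}
a&=\sin\theta\cos\theta\,(1+ke^{i\eta}),\\
B&=-i(\cos^2\theta-ke^{i\eta}\sin^2\theta),\\
D&=-l\,e^{i\eta}\sin\theta .
\end{aligned} \tag{B4}
$$

At $\eta=0$, both $k$ and $l$ are positive.

**Three kicks.** Here Eq. (B4) is the midpoint state. If $\eta=0$ and Eq. (16) holds, then $B=0$, and $a$ and $D$ are real. Equation (B3) proves part (i) of Theorem 2.

Near this point $a\ne0$, so the state is real up to a phase exactly when $G_1=\operatorname{Im}(Ba^*)$ and $G_2=\operatorname{Im}(Da^*)$ vanish. We have

$$
\begin{aligned}
G_1\big|_{\eta=0}&=-(1+k)\sin\theta\cos\theta\,(\cos^2\theta-k\sin^2\theta),\\
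G_2&=-l\sin^2\theta\cos\theta\,\sin\eta .
\end{aligned}
$$

At the solution, $\partial_\theta G_1\neq0$, $\partial_\theta G_2=0$ and $\partial_\eta G_2\ne0$. The Jacobian is therefore invertible.

Now replace each kick by a smooth, even, nonnegative bump with the same center and area and with width $\varepsilon$. After rescaling time inside a bump, $\varepsilon$ only multiplies the diagonal part of $\mathcal H$. The midpoint state is thus smooth in $(\theta,\eta,\varepsilon)$, including at $\varepsilon=0$.

The implicit function theorem gives $\theta(\varepsilon)$ and $\eta(\varepsilon)$ with $G_1=G_2=0$ for small $\varepsilon$. These pulses have area $\pi$, zero leakage, duration $2\pi+O(\varepsilon)$ and $\phi_f=O(\varepsilon)$. Adding idle time does not change the gate, so part (ii) follows.

**Four kicks.** Take the areas $\theta,\ \pi/2-\theta,\ \pi/2-\theta,\ \theta$ and the spacings $\pi+\eta,\ 2\mu,\ \pi+\eta$. The midpoint state is Eq. (B4) followed by a wait $\mu$. At $\eta=0$ it has $B=-ie^{i\mu}R_1$ and $D=e^{i\mu}R_2$, where

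$$
\begin{aligned}
R_1&=(\cos^2\theta-k\sin^2\theta)\cos\delta\mu+l\sin\theta\sin\delta\mu,\\
R_2&=(\cos^2\theta-k\sin^2\theta)\sin\delta\mu-l\sin\theta\cos\delta\mu .
\end{aligned}
$$

For $\mu=\pi/2$,

$$
R_2=\sin(\pi\delta/2)\,\big[1-(1+k)(\sin^2\theta+\sin\theta)\big].
$$

This has a simple zero in $(0,\pi/2)$, given by

$$
\sin\theta=\frac12\left(\sqrt{1+\frac{4}{1+\cos\pi\delta}}-1\right).
$$

There the midpoint state is real. Also $R_1>0$, because $\cos^2\theta-k\sin^2\theta=(1+k)\sin\theta$.

We have $\operatorname{Im}a=k\sin\theta\cos\theta\sin\eta$ in general. At $\eta=0$ we have $\operatorname{Im}B=-R_1\cos\mu$ and $\operatorname{Im}D=R_2\sin\mu$. At the solution, the Jacobian of these three functions with respect to $(\eta,\mu,\theta)$ is therefore triangular. Its diagonal entries $k\sin\theta\cos\theta$, $R_1$ and $\partial_\theta R_2$ are nonzero.

The same smoothing argument now gives pulses of duration $3\pi+O(\varepsilon)$ whose midpoint state is exactly real. By Eq. (B3) they have $\mathcal L=0$ and $\phi_f=0$, which proves part (iii). ∎

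## Appendix C: Proof of the speed limit

To include kicks, let $\theta$ now denote the accumulated area, and parametrize the pulse by $\lambda=t+\theta\in[0,\Lambda]$, where $\Lambda=T+\pi$. Both $t(\lambda)$ and $\theta(\lambda)$ are nondecreasing and 1-Lipschitz. A kick is an interval on which $t$ is constant. Differential relations below hold almost everywhere, and primes denote evaluation at the integration variable.

Put $X=ae^{-it}$. Eliminating $b_\pm$ from Eq. (2) gives

$$
dX=-iX\,dt-Y\,d\theta,\qquad Y(\lambda)=\int_0^\lambda X'\cos\delta(t-t')\,d\theta' . \tag{C1}
$$

With $r=|a|$, normalization gives

$$
|da|\le\sqrt{1-r^2}\,d\theta . \tag{C2}
$$

Zero leakage means

$$
\int_0^\Lambda Xe^{\pm i\delta t}\,d\theta=0 . \tag{C3}
$$

Write $a=re^{-i\phi}$, $s=t+\phi$ and $S=T+\phi_f$. The reversed pulse is also free of leakage, since $e^{-i\phi_f}\psi(\Lambda-\lambda)^*$ solves its Schrödinger equation. Reversal replaces $\phi$, $s$ and $\theta$ by $\phi_f-\phi$, $S-s$ and $\pi-\theta$.

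Assume, for a contradiction, that $S<2\pi$. Steps 1–3 show that $\phi$ can be taken nondecreasing from $0$ to $\phi_f$. Step 4 then contradicts Eq. (C3).

**Step 1: the phase cannot drop by $\pi/2$.** If a function $z$ obeys $|dz|\le\sqrt{1-z^2}\,d\theta$, then $|d\arccos z|\le d\theta$. Moving $z$ between 1 and 0 thus costs an area of at least $\pi/2$. Equality requires the differential inequality to be saturated.

Suppose first that $a$ vanishes somewhere, and apply this fact to $z=r$ before and after that point. The total area is $\pi$, so $r=|\cos\theta|$ and $|da|=|dr|$. The phase is then constant on each side of $\theta=\pi/2$. We take $\phi=0$ before and $\phi=\phi_f$ after, and pass directly to Step 4.

Otherwise $r$ is bounded away from zero, and $\phi$ is Lipschitz with $\phi(0)=0$. Let $K(\lambda)$ be the total variation of $\phi$ up to $\lambda$, and put $z=r\cos K$. Equation (C2) gives

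$$
|dz|\le|d(re^{iK})|=|da|\le\sqrt{1-r^2}\,d\theta\le\sqrt{1-z^2}\,d\theta .
$$

We have $z^2<r^2$ wherever $0<K<\pi/2$, and this set carries positive area. Accumulating a variation of $\pi/2$ from either end of the pulse therefore costs an area strictly greater than $\pi/2$. Hence $K(\Lambda)<\pi$.

It follows that $\phi(\Lambda)=\phi_f$, with no added multiple of $2\pi$. The total decrease of $\phi$ is $[K(\Lambda)-\phi_f]/2<\pi/2$. Thus neither $\phi$ nor $s$ can drop by $\pi/2$ between any two points.

**Step 2: the phase is nondecreasing near both ends.** Equation (C1) gives

$$
d\phi=\frac{d\theta}{r}\int_0^\lambda r'\sin(s-s')\cos\delta(t-t')\,d\theta' . \tag{C4}
$$

Let $\lambda_1$ be the first point with $s=\pi$, or $\Lambda$ if there is none. Let $N(\lambda)$ be the total decrease of $\phi$ up to $\lambda$. We claim that $N(\lambda_1)=0$.

If not, let $\lambda_0<\lambda_1$ be the last point with $N=0$. Then $t(\lambda_0)\le s(\lambda_0)<\pi$. For $\lambda$ just beyond $\lambda_0$ and every $\lambda'\le\lambda$, we have

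$$
0\le t-t'<\pi,\qquad -N(\lambda)\le s-s'<\pi .
$$

The integral in Eq. (C4) is then at least $-\pi N$, so $dN\le\pi N\,d\theta/r$. Grönwall's inequality gives $N=0$ just beyond $\lambda_0$, a contradiction.

Thus $\phi$ is nondecreasing on $[0,\lambda_1]$. By reversal it is also nondecreasing on $[\lambda_2,\Lambda]$, where $\lambda_2$ is the last point with $s=S-\pi$, or $0$ if there is none.

**Step 3: these two intervals cover the pulse.** Suppose that $\lambda_1<\lambda_2$. Between these points, $s$ must pass downward through the band $(S-\pi,\pi)$. Take any $\lambda_*\in(\lambda_1,\lambda_2)$ at which $s$ lies in this band.

By Step 1, $\pi/2<s<3\pi/2$ on $[\lambda_1,\lambda_*]$. Also $t(\lambda_*)=s(\lambda_*)-\phi(\lambda_*)<3\pi/2$. Since $\delta\le1/3$, the kernel $\cos\delta(t-t')$ lies in $[0,1]$ up to $\lambda_*$.

Let $V=\operatorname{Im}X=-r\sin s$. Then $V\le0$ on $[0,\lambda_1]$, $V(\lambda_1)=0$ and $V(\lambda_*)<0$. Define

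$$
V_+=\max(V,0),\qquad J(\lambda)=\int_{\lambda_1}^\lambda V_+'\,d\theta' .
$$

On $[\lambda_1,\lambda_*]$ we have $\operatorname{Re}X\le0$ and $\operatorname{Im}Y\le J$. Equation (C1) therefore gives $dV\ge-J\,d\theta$, so the measure $d\nu=dV_++J\,d\theta$ is nonnegative. Together with $dJ=V_+\,d\theta$, this integrates to

$$
V_++iJ=\int_{\lambda_1}^\lambda e^{i(\theta-\theta')}\,d\nu' .
$$

If $\theta(\lambda_*)<\pi/2$, the real part of the kernel is positive, and $V_+(\lambda_*)=0$ forces $\nu=0$. Then $J=0$ and $dV\ge0$, which contradicts $V(\lambda_*)<0$. Hence $\theta(\lambda_*)\ge\pi/2$. The same argument for the reversed pulse gives $\theta(\lambda_*)\le\pi/2$.

So $\theta$ is constant on the part of $(\lambda_1,\lambda_2)$ where $s$ lies in the band. There $ds=dt\ge0$, and $s$ cannot cross the band downward. We conclude that $\lambda_2\le\lambda_1$ and that $\phi$ is nondecreasing throughout.

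**Step 4: contradiction.** Both $t$ and $\phi$ are now nondecreasing, and $0\le s\le S<2\pi$. Let $t_c$ be the value of $t$ at $\inf\{\lambda:s\ge S/2\}$. The two conditions (C3) imply $\int X\sin\delta(t-t_c)\,d\theta=0$. Multiplying by $e^{iS/2}$ and taking the imaginary part gives

$$
\int_0^\Lambda r\,\sin(s-S/2)\,\sin\delta(t-t_c)\,d\theta=0 .
$$

Wherever $t\neq t_c$, the arguments of the two sines have the same sign and have moduli in $(0,\pi)$. This uses $\delta>0$. Since $r>0$ almost everywhere with respect to $d\theta$, the whole area must lie at $t=t_c$. The pulse is then a single kick of area $\pi$, which gives $a(T)=-1$. This contradicts $\phi_f<\pi$ and proves Eq. (17).

**Uniform error bound.** For fixed $T$, the admissible functions $\theta(\lambda)$, including those with kicks, form a compact set under uniform convergence, by the Arzelà–Ascoli theorem. Along a convergent sequence, the bounded derivatives $d\theta/d\lambda$ and $dt/d\lambda$ converge weakly. The Schrödinger equation is linear in these derivatives, and its solutions are uniformly Lipschitz. Every uniform limit of solutions therefore solves the limiting equation, and by uniqueness the final state depends continuously on the pulse.

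Thus $|a(T)-1|$ attains its minimum. For $T<2\pi$, Eq. (17) with $\phi_f=0$ shows that this minimum is positive. ∎
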